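\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\theoremstyle{definition}
\newtheorem{keyassm}{Assumption}
\renewcommand{\thekeyassm}{\alph{keyassm}}
\newtheorem*{keynotn}{Notation}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tS}{{\tilde S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
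\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Derived symmetries by duality]{Derived symmetries for crepant contractions:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a crepant blowup of a hypersurface, Donovan proved that pullback from the smooth ambient space is a spherical functor. We give a short direct proof, by showing that the twist followed by the derived dual is an involution. The key input is that a surjective endomorphism of a coherent sheaf is invertible. The proof needs no semiorthogonal decomposition and quotes no theorem about spherical functors. It also applies to every crepant resolution of a normal hypersurface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

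\subsection*{Background}
A crepant contraction $\tX\to X$ often gives rise to an autoequivalence of the derived category of $\tX$. The prototype is the Seidel--Thomas twist attached to a $(-2)$-curve on a surface~\cite{ST}. Such functors are easy to write down, as cones on adjunction morphisms. The work lies in showing that they are invertible.

\subsection*{Existing work}
When $X$ is a hypersurface in a smooth $S$, a natural candidate is the twist of pullback along $g\colon\tX\to S$. Bodzenta and Bondal studied this adjunction for flops of curves over an affine base, and the first arXiv version of~\cite{BB} states that $g_*$ is spherical in that case. Donovan~\cite{Don} proved that $g^*$ is spherical for crepant blowups along smooth centres, with fibres of any dimension. His argument has three homological inputs: restriction to a Cartier divisor is spherical, Orlov's blowup formula~\cite{Orl}, and the factorization theorem of Halpern-Leistner and Shipman~\cite{HLS}.

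There are also general criteria which deduce that a twist is invertible from an invertible cotwist and a comparison of adjoints. They are due, in various settings, to Anno--Logvinenko~\cite{AL}, Addington~\cite{Add} and Meachan~\cite{Mea}. See also Kuznetsov~\cite{Kuz}, and Zhang~\cite{Zha} for a recent unbounded version. Their proofs go through spanning classes, or through an analysis of the double complex for the composite of two twists.

\subsection*{This paper}
We prove Donovan's theorem without any of these results. They are replaced by Lemma~\ref{lem.key}, whose proof is one split triangle and one commutative square. From outside we use only the projection formula, adjunction for divisors, Grothendieck duality, and the formulas~\eqref{eq.blowup} for a smooth blowup. The whole proof is in Sections~\ref{sec.prelim} and~\ref{sec.pullback}.

\subsection{Setting}\label{sec.setting}
The hypotheses are those of~\cite{Don}. Let $f\colon\tX\to X$ be a projective birational morphism of reduced schemes with $\RR^0f_*\cO_\tX=\cO_X$, subject to the following.

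\begin{keyassm}
There is a smooth equidimensional $S$ containing $X$ as a hypersurface.
\end{keyassm}

\begin{keyassm}\label{assm.blowup}
There is a smooth closed $Y\subset X$, of constant codimension $n$, whose blowup is $f$.
\end{keyassm}

\begin{keyassm}
There is an isomorphism $\omega_\tX\cong f^*\omega_X$.
\end{keyassm}

\begin{keynotn}
Write $g\colon\tX\to S$ for the induced morphism, and $\DD=\RR\mathcal{H}om(-,\cO)$ for the derived dual on any scheme.
\end{keynotn}

Neither $X$ nor $\tX$ need be normal, irreducible or quasi-projective.

\subsection{Pullback from ambient}
The following is \cite[Theorem~A]{Don}, supplemented by formulas for the cotwist and the inverse twist.

\begin{keythm}[Theorem~\ref{thm.main}]\label{key.A}
In the setting of Section~\ref{sec.setting}, the functor $g^*\colon\D(S)\to\D(\tX)$ between bounded coherent derived categories is spherical. Its cotwist and twist satisfy
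\[
\sC_{g^*}\cong-\otimes\cO_S(-X),\qquad \sT_{g^*}^{-1}\cong\DD\,\sT_{g^*}\DD .
\]
\end{keythm}

Here is the idea. Crepancy forces the higher direct images of $\cO_\tX$ to vanish, and this gives the cotwist. The twist $\sT=\sT_{g^*}$ sits in a triangle
\[
A\longrightarrow \sT A\xrightarrow{\ \beta\ } g^*g_*A[1]\longrightarrow
\]
for each object $A$. Let $g_!$ be the left adjoint of $g^*$. Then $\beta$ corresponds to a morphism $g_!\sT A\to g_*A[1]$. For formal reasons this is a split epimorphism, and by crepancy its source and target are abstractly isomorphic. Their cohomology sheaves are coherent, so it is an isomorphism. In other words, $\beta$ is the unit of adjunction at $\sT A$. Dualizing turns this unit into a counit, so the dual triangle is the one which defines the twist of $\DD\sT A$. Hence $\sT\DD\sT A\cong\DD A$, and $\DD\sT$ is an involution.

Assumption~\ref{assm.blowup} serves only to show that $\tX$ is Gorenstein and that the higher direct images vanish. We therefore obtain the following as well.

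\begin{keythm}[Theorem~\ref{thm.general}]\label{key.B}
Let $X$ be an effective Cartier divisor in a smooth equidimensional~$S$. Let $f\colon\tX\to X$ be proper, with $\tX$ Gorenstein of pure dimension $\dim X$. If $\omega_\tX\cong f^*\omega_X$ and $\cO_X\to\RR f_*\cO_\tX$ is an isomorphism, then the conclusions of Theorem~\ref{key.A} hold.
\end{keythm}

\begin{eg}
Let $f$ be any crepant resolution of a normal hypersurface $X\subset S$. The Grauert--Riemenschneider theorem~\cite{GR} says that $\RR^if_*\omega_\tX=0$ for $i>0$. By crepancy the same holds for $\cO_\tX$, so Theorem~\ref{key.B} applies. Thus $g^*$ is spherical even when $f$ is a blowup along a singular centre, a case raised in the introduction of~\cite{Don}.
\end{eg}

\subsection{Description of the twist}
In the body of~\cite{Don}, as Theorem~3.9, the main theorem comes with two further assertions. These follow from the same lemma. Let $h\colon\tS\to S$ be the blowup along $Y$, and $j\colon\tX\hookrightarrow\tS$ the inclusion, with normal bundle $\cN$.

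\begin{keythm}[Theorem~\ref{thm.complement}]\label{key.C}
In the setting of Section~\ref{sec.setting}, let $\sJ$ be the restriction of $j^*$ to the left orthogonal ${}^\perp h^*\D(S)\subset\D(\tS)$. Then:
\begin{enumerate}
\item $\sJ$ is spherical.
\item $\sT_{g^*}(-)\otimes\cN\cong\sT_\sJ^{-1}(-)[2]$.
\end{enumerate}
\end{keythm}

For $n=1$ this yields \cite[Theorem~B]{Don}, see Remark~\ref{rem.n1}. We do not revisit \cite[Theorems~C and~D]{Don}, which describe the twist under additional hypotheses.

\subsection*{Conventions}
All schemes are separated and of finite type over an algebraically closed field of characteristic zero. Functors are derived, and $\RR^if_*$ denotes a cohomology sheaf of $f_*$. The categories $\D(-)$ carry their standard enhancements, as do all functors, adjunctions and natural transformations. A natural transformation therefore has a functorial cone, and is invertible if it is so on each object. For Fourier--Mukai functors these cones are those formed on kernels, as in~\cite{Don}: see \cite[Theorem~8.9]{Toe}. The \emph{fibre} of a morphism is its cone shifted by $[-1]$.

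\section{Preliminaries}\label{sec.prelim}

\subsection{Spherical functors}
Let $\sF$ be an exact functor with adjoints $\sL\dashv\sF\dashv\sR$. Its \emph{twist} $\sT$, \emph{cotwist} $\sC$ and \emph{dual twist} $\sT'$ are defined by the triangles
\begin{gather*}
\sF\sR\xrightarrow{\ \varepsilon\ }\id\longrightarrow\sT\xrightarrow{\ \beta\ }\sF\sR[1],
\qquad\quad
\sC\longrightarrow\id\xrightarrow{\ \eta\ }\sR\sF\xrightarrow{\ \gamma\ }\sC[1],\\
\sT'\longrightarrow\id\xrightarrow{\ u\ }\sF\sL\longrightarrow\sT'[1],
\end{gather*}
where $\varepsilon$ is a counit and $\eta$, $u$ are units. We add a subscript $\sF$ when needed. As in~\cite{Don}, \emph{spherical} means that $\sT$ and $\sC$ are equivalences.

Let $\theta\colon\sL\sT\to\sR[1]$ correspond to $\beta$ under $\sL\dashv\sF$, so that $\beta$ is the composite
\begin{equation}\label{eq.theta}
\sT\xrightarrow{\ u\sT\ }\sF\sL\sT\xrightarrow{\ \sF\theta\ }\sF\sR[1].
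\end{equation}

\begin{lem}\label{lem.key}
Suppose that the source of $\sF$ is $\D(S)$ for a scheme $S$, that $\sC$ is an equivalence, and that there is some isomorphism $\sC\sL[1]\cong\sR$. Then $\theta$ is an isomorphism, and $\sT'\sT\cong\id$.
\end{lem}

\begin{proof}
Fix an object $A$. Since $\sR\varepsilon\circ\eta\sR=\id$, applying $\sR$ splits the triangle defining $\sT A$. That is,
\[
(\sR\beta,\eta)\colon\ \sR\sT A\oplus\sR A[1]\longrightarrow\sR\sF\sR A[1]
\]
is an isomorphism. As $\gamma$ is the map to the cone of $\eta$, it follows that
\[
\gamma\circ\sR\beta\colon\ \sR\sT A\longrightarrow\sC\sR A[2]
\]
is an isomorphism. Now consider the following diagram. Its top row composes to $\sR\beta$ by~\eqref{eq.theta}, and the square commutes by naturality of $\gamma$.
\[
\begin{tikzcd}[column sep=large]
\sR\sT A \arrow[r,"\sR u"] & \sR\sF\sL\sT A \arrow[r,"\sR\sF\theta"] \arrow[d,"\gamma"'] & \sR\sF\sR A[1] \arrow[d,"\gamma"]\\
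& \sC\sL\sT A[1] \arrow[r,"{\sC\theta[1]}"] & \sC\sR A[2]
\end{tikzcd}
\]
An isomorphism thus factors through the bottom arrow, which is therefore surjective on cohomology sheaves. But its source and target are isomorphic objects of $\D(S)$, because
\[
\sC\sL\sT A[1]\cong\sR\sT A\cong\sC\sR A[2].
\]
A surjective endomorphism of a coherent sheaf is injective, since the kernels of its powers stabilize. Hence the bottom arrow is an isomorphism. As $\sC$ is an equivalence, $\theta$ is an isomorphism too.

By~\eqref{eq.theta}, the transformations $u\sT$ and $\beta$ now have isomorphic fibres. These fibres are $\sT'\sT$ and $\id$.
\end{proof}

\begin{rem}
Invertibility of $\theta$ is one of the four conditions of Anno and Logvinenko~\cite{AL}, and the isomorphism $\sR\sT\cong\sC\sR[2]$ is standard. That an arbitrary isomorphism $\sC\sL[1]\cong\sR$ suffices was shown by Addington~\cite{Add} and Meachan~\cite{Mea} in their settings. The final comparison of fibres resembles Kuznetsov's treatment of the cotwist in \cite[Section~2.5]{Kuz}. What we add is the Noetherian argument for $\theta$, and its combination with the duality below.
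\end{rem}

\subsection{Duality}
We use two facts from~\cite{Har}. On a Gorenstein scheme $W$, the functor $\DD$ is an anti-autoequivalence of $\D(W)$ with $\DD^2\cong\id$. For a proper morphism $g\colon W\to S$ of equidimensional Gorenstein schemes, Grothendieck duality reads
\begin{equation}\label{eq.GD}
\DD g_*\DD\cong g_*(-\otimes\omega_g)[\dim W-\dim S],\qquad\text{where }\omega_g=\omega_W\otimes g^*\omega_S^\vee .
\end{equation}

\begin{lem}\label{lem.dual}
For such a $g$ with $S$ smooth, $g^*\colon\D(S)\to\D(W)$ has right adjoint $g_*$ and left adjoint $g_!=\DD g_*\DD$. Moreover $\sT'_{g^*}\cong\DD\,\sT_{g^*}\DD$.
\end{lem}

\begin{proof}
Objects of $\D(S)$ are perfect, so $g^*$ takes values in $\D(W)$ and commutes with $\DD$. By properness $g_*$ takes values in $\D(S)$. Conjugation by $\DD$ reverses arrows, so it turns the adjunction $g^*\dashv g_*$ into an adjunction $g_!\dashv g^*$. It takes the counit of the first to the unit of the second, and hence the cone of that counit to the fibre of that unit.
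\end{proof}

The analogous relation between duals and twists by spherical objects is well known, see for instance \cite[Section~2.2]{IOU}.

\section{Pullback from the ambient}\label{sec.pullback}

We first prove Theorem~\ref{key.B}, and then check its hypotheses for crepant blowups.

\begin{thm}[Theorem~\ref{key.B}]\label{thm.general}
Let $X$ be an effective Cartier divisor in a smooth equidimensional $S$, and $f\colon\tX\to X$ a proper morphism such that:
\begin{enumerate}[label={(\roman*)}]
\item $\tX$ is Gorenstein of pure dimension $\dim X$, and $\omega_\tX\cong f^*\omega_X$.
\item $\cO_X\to f_*\cO_\tX$ is an isomorphism in $\D(X)$.
\end{enumerate}
Let $g\colon\tX\to S$ be the induced morphism. Then $g^*$ is spherical, with $\sC_{g^*}\cong-\otimes\cO_S(-X)$ and $\sT_{g^*}^{-1}\cong\DD\,\sT_{g^*}\DD$.
\end{thm}

\begin{proof}
By the projection formula and (ii), the unit $\id\to g_*g^*$ is given by tensoring with $\cO_S\to\cO_X$. So $\sC\cong-\otimes\cO_S(-X)$, which is an equivalence.

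By (i) and the adjunction formula, $\omega_g\cong g^*\cO_S(X)$. Then~\eqref{eq.GD} gives
\[
g_!\cong g_*(-)\otimes\cO_S(X)[-1],
\]
that is, $\sC g_![1]\cong g_*$. Lemmas~\ref{lem.key} and~\ref{lem.dual} now yield
\[
(\DD\sT)^2\cong\sT'\sT\cong\id .
\]
Thus $\DD\sT$ is an anti-autoequivalence. Hence $\sT$ is an autoequivalence, with inverse $\DD\sT\DD$.
\end{proof}

From now on we work in the setting of Section~\ref{sec.setting}. Blowing up $Y$ in both $X$ and $S$ gives a commutative diagram in which $\tX$ is the strict transform of $X$.
\[
\begin{tikzcd}
\tX \arrow[r,hook,"j"] \arrow[d,"f"'] \arrow[dr,"g"] & \tS \arrow[d,"h"]\\
X \arrow[r,hook] & S
\end{tikzcd}
\]
Let $E\subset\tS$ be the exceptional divisor. Since $h$ blows up a smooth centre of codimension $n+1$ in a smooth scheme, $\tS$ is smooth and equidimensional, and we have the standard formulas
\begin{equation}\label{eq.blowup}
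h_*\cO_\tS\cong\cO_S,\qquad\omega_h\cong\cO_\tS(nE).
\end{equation}
The strict transform $\tX$ is a divisor in $\tS$, so it is Gorenstein of pure dimension $\dim X$.

Part (1) below and its proof are taken from \cite[Proposition~3.4]{Don}, and are included for completeness.

\begin{prop}\label{prop.geom}
We have:
\begin{enumerate}
\item $\cO_\tS(-\tX)\cong h^*\cO_S(-X)\otimes\omega_h$.
\item $\RR^if_*\cO_\tX=0$ for $i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By~\eqref{eq.blowup} it suffices to prove the equality of divisors $h^*X=\tX+nE$. This is local on $S$, so we may take $Y$ connected and non-empty. Then $h^*X=\tX+mE$, where $m$ is the multiplicity of $X$ at the generic point of $Y$. Adjunction on $S$ and $\tS$ gives
\[
\omega_\tX\cong f^*\omega_X\otimes j^*\cO_\tS\big((n-m)E\big).
\]
Suppose $m\neq n$. By crepancy the $f$-ample line bundle $j^*\cO_\tS(-E)$ is then torsion, so $f$ contracts no curve and is finite. As $\RR^0f_*\cO_\tX=\cO_X$, it is an isomorphism. The centre $Y$ is therefore a Cartier divisor in $X$, so $n=1$. Since this Cartier divisor is smooth, $X$ is regular along it, so $m=1$. This contradicts $m\ne n$.

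\medskip\noindent
(2) By~\eqref{eq.GD} and~\eqref{eq.blowup} we have $h_*\omega_h\cong\DD h_*\cO_\tS\cong\cO_S$. So (1) gives $h_*\cO_\tS(-\tX)\cong\cO_S(-X)$. In the sequence
\[
0\to\cO_\tS(-\tX)\to\cO_\tS\to j_*\cO_\tX\to0
\]
the first two sheaves thus have no higher direct images under $h$. Hence neither does the third.
\end{proof}

\begin{thm}[Theorem~\ref{key.A}]\label{thm.main}
In the setting of Section~\ref{sec.setting}, the functor $g^*$ is spherical, with $\sC_{g^*}\cong-\otimes\cO_S(-X)$ and $\sT_{g^*}^{-1}\cong\DD\,\sT_{g^*}\DD$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm.general}. Condition (i) holds because $\tX$ is a divisor in $\tS$ and $f$ is crepant. Condition (ii) is Proposition~\ref{prop.geom}(2) together with $\RR^0f_*\cO_\tX=\cO_X$.
\end{proof}

\begin{rem}
In \cite[Section~6]{Don}, condition (ii) is imposed as an extra hypothesis, and the cotwist is computed under it. Proposition~\ref{prop.geom} shows that this hypothesis always holds.
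\end{rem}

\section{Description of the twist}\label{sec.complement}

This section proves Theorem~\ref{key.C}. It is not needed for Theorem~\ref{key.A}.

We begin by recalling the mutation functors of Bondal~\cite{Bon}. By~\eqref{eq.blowup} the functor $h^*$ is fully faithful. The left and right orthogonals to its image are $\sB=\ker h_!$ and $\sB'=\ker h_*$. Define $\rho$ and $\lambda$ by the triangles
\begin{equation}\label{eq.mut}
\rho\to\id\to h^*h_!\to,\qquad\qquad h^*h_*\to\id\to\lambda\to .
\end{equation}
By full faithfulness, $\rho$ takes values in $\sB$ and is right adjoint to its inclusion, while $\lambda$ takes values in $\sB'$ and is left adjoint to its inclusion. Both vanish on $h^*\D(S)$, so~\eqref{eq.mut} gives $\lambda\rho\cong\lambda$ and $\rho\lambda\cong\rho$. Hence $\rho\colon\sB'\to\sB$ is an equivalence, with inverse $\lambda$.

We also need the familiar formula
\begin{equation}\label{eq.divtwist}
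\sT_{j^*}\cong-\otimes\cN^\vee[2],
\end{equation}
compare \cite[Corollary~11.4]{Huy}. To see it, note that the Fourier--Mukai kernel of $j^*j_*$ has as cohomology the sheaves $\mathcal{T}or_i^{\cO_\tS}(\cO_\tX,\cO_\tX)$, placed on the diagonal. By the Koszul resolution these are $\cO_\tX$ in degree $0$ and $\cN^\vee$ in degree $-1$, and the counit is the projection to the former.

\begin{thm}[Theorem~\ref{key.C}]\label{thm.complement}
The functor $\sJ=j^*|_\sB\colon\sB\to\D(\tX)$ is spherical, and
\[
\sT_{g^*}(-)\otimes\cN\cong\sT_\sJ^{-1}(-)[2].
\]
\end{thm}

\begin{proof}
\emph{Adjoints.} Proposition~\ref{prop.geom}(1) and~\eqref{eq.GD} give $h_*(-\otimes\cO_\tS(-\tX))\cong h_!(-)\otimes\cO_S(-X)$. So tensoring with $\cO_\tS(-\tX)$ carries $\sB$ onto $\sB'$. In particular the inclusion of $\sB$ has a left adjoint, as that of $\sB'$ does. Composing with $j_!$ gives a left adjoint to $\sJ$. Its right adjoint is~$\rho j_*$.

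\medskip\noindent
\emph{Cotwist.} The unit $\id_\sB\to\rho j_*\sJ$ is obtained by applying $\rho$ to the unit $\id\to j_*j^*$. Therefore $\sC_\sJ\cong\rho(-\otimes\cO_\tS(-\tX))$, which is a composite of equivalences $\sB\to\sB'\to\sB$.

\medskip\noindent
\emph{Twist.} The counit for $\sJ$ is the composite $j^*\rho j_*\to j^*j_*\to\id$. By the octahedral axiom, its cone $\sT_\sJ$ is the fibre of the composite
\[
\sT_{j^*}\xrightarrow{\ \beta\ }j^*j_*[1]\longrightarrow j^*h^*h_!j_*[1],
\]
where the second arrow comes from the unit of $h_!\dashv h^*$. Lemma~\ref{lem.key} applies to $j^*$, as is seen by taking $f=\id$ in the proof of Theorem~\ref{thm.general}. So $\theta\colon j_!\sT_{j^*}\to j_*[1]$ is an isomorphism. By~\eqref{eq.theta}, it identifies the composite above with the composite of units
\[
\sT_{j^*}\longrightarrow j^*j_!\sT_{j^*}\longrightarrow j^*h^*h_!j_!\sT_{j^*}.
\]
As $g=hj$, this is the unit of $g_!\dashv g^*$ evaluated on $\sT_{j^*}$. Taking fibres, and using Theorem~\ref{thm.main} and~\eqref{eq.divtwist}, we find
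\[
\sT_\sJ\cong\sT'_{g^*}\sT_{j^*}\cong\sT_{g^*}^{-1}\big(-\otimes\cN^\vee[2]\big).
\]
Thus $\sT_\sJ$ is an equivalence, and inverting it gives the stated isomorphism.
\end{proof}

\begin{rem}\label{rem.n1}
Let $n=1$, and write $r\colon E\to Y$ and $e\colon E\hookrightarrow\tS$. Orlov's formula~\cite{Orl} says that $e_*r^*\colon\D(Y)\to\sB$ is an equivalence. A local equation of $E$ is a non-zerodivisor on $\tX$, so $e$ and $j$ are Tor-independent. By base change, $\sJ e_*r^*$ is pullback from $Y$ to $E\cap\tX$ followed by pushforward to $\tX$. Theorem~\ref{thm.complement} then becomes \cite[Theorem~B]{Don}, by the same deduction as there.
\end{rem}

\end{document}
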